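\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GL}{\operatorname{GL}}

\title{The continuous symmetries of joins and secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complex projective variety is a join of $r$ subvarieties in only finitely many maximal ways. It follows, with no assumption on defectivity or identifiability, that a secant variety $\sigma_r(X)$ has the same symmetry Lie algebra as any maximal variety whose $r$-th secant variety is $\sigma_r(X)$. If $X$ has projective dimension $m$ and $r>m(m+1)/2$, then $X$ itself is maximal unless $\sigma_r(X)$ is a projective cone. This bound is sharp for every $m\geq 2$. As applications, we show that a nonlinear secant variety is never toric in any linear coordinates, and we determine the symmetries of all proper secant varieties of many homogeneous varieties. Finally, we show that discrete symmetries behave differently.
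\end{abstract}

\maketitle

\section{Introduction}

Many varieties that occur in applications, such as mixture models and varieties of low-rank tensors, are parametrized by adding points of simpler varieties. Let $V=\CC^n$. By a \emph{cone} we mean an irreducible closed subvariety of $V$ that is stable under scalar multiplication. From now on, dimensions of cones are affine dimensions. The \emph{join} of cones $X_1,\ldots,X_r$ is
\[
X_1+\cdots+X_r:=\overline{\{x_1+\cdots+x_r\mid x_i\in X_i\}},
\]
and the \emph{secant variety} $\sigma_r(X)$ is the join of $r$ copies of $X$. We write $G_X\subseteq\GL(V)$ for the group of linear symmetries of $X$, $G_X^0$ for its identity component, and $\g_X$ for its Lie algebra.

Every symmetry of $X$ is a symmetry of $\sigma_r(X)$. The linear preserver problem for secant varieties asks when there are others, and where they come from. Gesmundo, Han and Lovitz \cite{GHL} answered this for Segre and Veronese varieties in many ranges of $r$, mostly by using known equations or singular loci. For an arbitrary cone $X$, Biaggi, Draisma, Gesmundo, Maraj and Mi\v{s}inov\'a proved that $\g_{\sigma_r(X)}=\g_X$ provided that $\dim\sigma_{r+1}(X)=(r+1)\dim X$ \cite[Theorem~8.1]{BDGMM}. They observe that the conclusion often holds when this hypothesis fails, though not always.

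In this paper we describe $\g_{\sigma_r(X)}$ for every $X$ and every $r$. The description follows from a finiteness theorem for joins that has no hypotheses. Our results are as follows.

\subsection*{Decompositions into joins}
A \emph{decomposition} of a cone $Y$ is a tuple $(X_1,\ldots,X_r)$ of cones whose join is $Y$. We order the decompositions of length $r$ by componentwise inclusion. A cone can have families of decompositions of arbitrarily large dimension, as in Example~\ref{ex:unbalanced}. We show that they all arise by shrinking finitely many of them.

\begin{thm}\label{thm:joins}
Let $Y$ be any cone and let $r\geq1$. Then $Y$ has only finitely many maximal decompositions of length $r$, and every decomposition is contained in a maximal one. For each maximal decomposition $(Z_1,\ldots,Z_r)$,
\[
\g_Y=\g_{Z_1}\cap\cdots\cap\g_{Z_r}.
\]
\end{thm}

\subsection*{Symmetry Lie algebras of secant varieties}
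We call a cone $Z$ an \emph{$r$-th root} of $Y$ if $\sigma_r(Z)=Y$.

\begin{thm}\label{thm:roots}
Let $X$ be any cone, let $r\geq 2$, and put $Y=\sigma_r(X)$. Then $Y$ has only finitely many maximal $r$-th roots, and $\g_Y=\g_Z$ for every maximal root $Z$. The maximal roots containing $X$ are the irreducible components containing $X$ of
\begin{equation}\label{eq:colon}
\{v\in V\mid v+\sigma_{r-1}(X)\subseteq\sigma_r(X)\}.
\end{equation}
\end{thm}

So a secant variety gains continuous symmetries in only one way: $X$ lies in a larger variety that has those symmetries and the same secant variety. The larger variety must be highly defective. Write
\[
\delta_j(X):=j\dim X-\dim\sigma_j(X).
\]
Apart from trivial cases, a cone $Z$ contains a smaller root of $\sigma_r(Z)$ if and only if $\delta_r(Z)\geq r$ (Proposition~\ref{prop:small}).

\subsection*{A sharp bound}
The \emph{vertex} of a cone $Y$ is the largest linear subspace $L$ with $Y+L=Y$. A nonzero vertex is an obvious source of symmetries, since $\g_Y$ contains every linear map $V\to L$. For large $r$ it is the only source of new ones.

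\begin{thm}\label{thm:bound}
Let $X$ be a cone of dimension $d\geq1$, let $r\geq 2$, and let $L$ be the vertex of $\sigma_r(X)$. Put $e=\delta_{r+1}(X)-\delta_r(X)$.
\begin{enumerate}
\item If $L=0$ and $r+\delta_r(X)>\binom{e+1}{2}$, then $X$ is a maximal root and $\g_{\sigma_r(X)}=\g_X$.
\item If $r>\binom d2$, then $X+L$ is a maximal root and $\g_{\sigma_r(X)}=\g_{X+L}$.
\item Whenever $3\leq d\leq r\leq\binom d2$, there is a cone $X$ of dimension $d$ with $L=0$ and $\g_{\sigma_r(X)}\neq\g_X$.
\end{enumerate}
\end{thm}

The hypothesis of \cite[Theorem~8.1]{BDGMM} says that $e=0$, which forces $L=0$. That theorem is therefore the first case of (1). Part (2) needs no information about dimensions of secant varieties. In particular, it applies to defective secant varieties and to the last proper one.

\subsection*{Applications}
As in \cite{BDGMM}, a variety is \emph{$\GL$-binomial} if its ideal is generated by binomials in suitable linear coordinates. There are algorithms that test this property for a given variety \cite{KV,BDGMM}. For secant varieties the answer is always the same.

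\begin{cor}\label{cor:toric}
For any cone $X$ and any $r\geq2$, the variety $\sigma_r(X)$ is $\GL$-binomial only if it is a linear subspace.
\end{cor}

This contrasts with \cite{MOZ}, where second secant varieties of Segre varieties are shown to be locally toric in nonlinear coordinates. Toric varieties that are joins were studied in \cite{FI}.

\begin{cor}\label{cor:homog}
Let $X\subseteq\CC^n$ be a cone of dimension $d\geq 1$. Assume that $G_X$ acts irreducibly on $\CC^n$ and that $n\geq d^3/2$. Then $\g_{\sigma_r(X)}=\g_X$ for every $r$ with $\sigma_r(X)\neq\CC^n$. If moreover $X$ is the highest weight cone in an irreducible representation of a connected reductive group, then $G_{\sigma_r(X)}=G_X$ for all these $r$.
\end{cor}

This covers, for instance, all Segre--Veronese varieties with at least two factors and all degrees at least three. It does not give a complete list of the Segre--Veronese varieties whose secant varieties have extra symmetries.

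\subsection*{Discrete symmetries}
If $X$ is not $r$-tangentially weakly defective, then it is the only root of $\sigma_r(X)$, and the full symmetry groups agree (Proposition~\ref{prop:unique}). In general, ``finitely many'' in Theorem~\ref{thm:roots} cannot be improved to ``one'', and Lie algebras cannot be replaced by groups (Example~\ref{ex:two}).

\subsection*{Methods and earlier work}
We study the linear fibers of the Gauss map of $Y$. That the summands of a general point of a join lie in its Gauss fiber is classical, and it underlies the theory of tangential contact loci of Chiantini and Ciliberto \cite{CC}. The focal loci in these fibers have also been studied, for example in \cite{MT}. The new step is a converse. We stratify the Gauss fibers by the dimension of the family of fibers through a point, and we show that components of the strata produce decompositions of $Y$. Theorem~\ref{thm:bound} also uses a lemma of \AA dlandsvik \cite{Adl}. Applying that lemma in irreducible representations is an idea of Taveira Blomenhofer and Casarotti \cite{BC}.

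\subsection*{Organization of this paper}
Section~\ref{sec:gauss} contains the finiteness theorem. In Section~\ref{sec:sym} we deduce Theorems~\ref{thm:joins} and~\ref{thm:roots} and Corollary~\ref{cor:toric}. In Section~\ref{sec:bound} we prove Theorem~\ref{thm:bound} and Corollary~\ref{cor:homog}. Section~\ref{sec:discrete} treats discrete symmetries.

\section{Joins and the fibers of the Gauss map}\label{sec:gauss}

Fix a cone $Y\subseteq V$. In this section we construct, from $Y$ alone, a finite list of cones that includes all summands of its maximal decompositions.

We use two classical facts. The first is Terracini's Lemma: if $Y=X_1+\cdots+X_r$, then
\[
T_{x_1+\cdots+x_r}Y=T_{x_1}X_1+\cdots+T_{x_r}X_r
\]
for general $x_i\in X_i$. The second concerns the Gauss map $\gamma\colon y\mapsto T_yY$, a morphism from the smooth locus of $Y$ to a Grassmannian: the closure of its general fiber is a linear subspace of $V$ \cite[Theorem~I.2.3]{Zak}.

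Choose a smooth dense open subset $B$ of the image closure of $\gamma$, and put $Y^\circ=\gamma^{-1}(B)$ and $\rho=\dim B$. Let $\Pi\subseteq B\times V$ be the closure of $\{(\gamma(y),y)\mid y\in Y^\circ\}$, and let $\mu\colon\Pi\to Y$ be the projection. After shrinking $B$, the fiber $\Pi_b\subseteq V$ over every $b\in B$ is the closure of $\gamma^{-1}(b)$ and is a linear subspace. By continuity of $\gamma$,
\begin{equation}\label{eq:one}
\text{if a smooth point $y$ of $Y$ lies in $\Pi_b$, then $b=\gamma(y)$.}
\end{equation}

A singular point of $Y$ may lie in many of the spaces $\Pi_b$. For $(b,v)\in\Pi$ define
\[
B_v:=\{b'\in B\mid v\in\Pi_{b'}\},\qquad \kappa(b,v):=\rho-\dim_bB_v,
\]
where $\dim_b$ is the local dimension at $b$. Since $B_v\cong\mu^{-1}(v)$, upper semicontinuity of fiber dimension shows that the sets
\[
R_k:=\{(b,v)\in\Pi\mid\kappa(b,v)\leq k\},\qquad 0\leq k\leq\rho,
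\]
are closed. They are stable under scaling $v$ by $\CC^*$, and hence so are their irreducible components. Therefore
\[
\mathcal S(Y):=\bigl\{\overline{\mu(S)}\ \big|\ S\text{ is an irreducible component of some }R_k\bigr\}
\]
is a finite set of cones.

Given a decomposition $(X_1,\ldots,X_r)$ of $Y$, let $U\subseteq X_1\times\cdots\times X_r$ be the dense open set of tuples whose sum lies in $Y^\circ$. Let $\beta\colon U\to B$ be the dominant morphism $x\mapsto\gamma(x_1+\cdots+x_r)$.

\begin{lm}\label{lm:additive}
For every decomposition $(X_1,\ldots,X_r)$ of $Y$ there are integers $k_i\geq0$ with $k_1+\cdots+k_r=\rho$ such that, for all $x\in U$ and all $i$,
\[
x_i\in\Pi_{\beta(x)}\qquad\text{and}\qquad\kappa(\beta(x),x_i)=k_i.
\]
\end{lm}

\begin{proof}
Let $x\in U$ be general. Rescaling $x_i$ does not change $T_{x_i}X_i$. So by Terracini's Lemma, $\sum_i\lambda_ix_i\in\Pi_{\beta(x)}$ for general $\lambda\in\CC^r$. As $\Pi_{\beta(x)}$ is linear, it contains each $x_i$. Since $\Pi$ is closed, this holds for all $x\in U$.

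Let $S_i\subseteq\Pi$ be the closure of $\{(\beta(x),x_i)\mid x\in U\}$. It is irreducible and dominates both $B$ and $X_i$. Put
\[
k_i:=\rho+\dim X_i-\dim S_i.
\]
Every component of every fiber of $S_i\to X_i$ has dimension at least $\rho-k_i$. Hence $\kappa\leq k_i$ on $S_i$.

For general $b\in B$, the fiber $\beta^{-1}(b)$ has dimension $\sum_i\dim X_i-\rho$. It lies in the product of the fibers of the $S_i$ over $b$, which has dimension $\sum_i(\dim X_i-k_i)$. Hence $\sum_ik_i\leq\rho$.

Finally, take any $x\in U$ and put $b=\beta(x)$. A space $\Pi_{b'}$ that contains every $x_i$ contains their sum, so $\bigcap_iB_{x_i}=\{b\}$ by \eqref{eq:one}. In the smooth variety $B$, codimension at $b$ is subadditive under intersection. Therefore
\[
\rho\leq\sum_i\kappa(b,x_i)\leq\sum_ik_i\leq\rho,
\]
and equality holds term by term.
\end{proof}

The next lemma is the converse.

\begin{lm}\label{lm:converse}
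Let $k_1+\cdots+k_r=\rho$, let $S_i$ be an irreducible component of $R_{k_i}$, and put $Z_i=\overline{\mu(S_i)}$. Assume that for some $b\in B$ there are points $(b,v_i)\in S_i$ such that $v_1+\cdots+v_r$ is a smooth point of $Y$. Then $Z_1+\cdots+Z_r\subseteq Y$.
\end{lm}

\begin{proof}
Let $p\in S_i$ be general, so that $p$ lies on no other component of $R_{k_i}$. The fiber of $\mu$ through $p$ has an irreducible component $F\ni p$ of dimension at least $\rho-k_i$. By definition $F\subseteq R_{k_i}$, and hence $F\subseteq S_i$. So the general fiber of $S_i\to Z_i$ has dimension at least $\rho-k_i$, that is,
\begin{equation}\label{eq:dim}
\dim S_i\geq\dim Z_i+\rho-k_i.
\end{equation}

Consider the fiber product
\[
P=\{(b,v_1,\ldots,v_r)\mid (b,v_i)\in S_i\text{ for all }i\}.
\]
Since $B$ is smooth, $P$ is locally cut out in $S_1\times\cdots\times S_r$ by $(r-1)\rho$ equations. By \eqref{eq:dim}, each component of $P$ has dimension at least
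\[
\sum_i(\dim Z_i+\rho-k_i)-(r-1)\rho=\sum_i\dim Z_i.
\]
At every point of $P$ we have $\sum_iv_i\in\Pi_b\subseteq Y$. Let $P^\circ\subseteq P$ be the open subset where this sum is a smooth point of $Y$. It is nonempty by assumption, and by \eqref{eq:one} the projection $P^\circ\to Z_1\times\cdots\times Z_r$ is injective. The target is irreducible, so the dimension bound shows that the image is dense. Thus a dense set of tuples in $Z_1\times\cdots\times Z_r$ have their sum in $Y$.
\end{proof}

We can now prove the main result of this section. Besides finiteness, it says that enlargements of the summands that are possible one at a time are also possible simultaneously.

\begin{thm}\label{thm:key}
Let $(X_1,\ldots,X_r)$ be a decomposition of $Y$. For each $i$, let $X_i'\supseteq X_i$ be a cone with
\[
X_1+\cdots+X_{i-1}+X_i'+X_{i+1}+\cdots+X_r=Y.
\]
Then there are $Z_i\in\mathcal S(Y)$ with $Z_i\supseteq X_i'$ and $Z_1+\cdots+Z_r=Y$. In particular, $X_1'+\cdots+X_r'=Y$.
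\end{thm}

\begin{proof}
Let $U$ and $k_1,\ldots,k_r$ belong to $(X_1,\ldots,X_r)$ as in Lemma~\ref{lm:additive}. Let $U_i\supseteq U$ be the corresponding open set for the decomposition in which $X_i$ is replaced by $X_i'$. The integers in Lemma~\ref{lm:additive} can be read off from any single tuple in $U$, so they are the same for both decompositions.

Hence the irreducible set $\{(\beta(x),x_i)\mid x\in U_i\}$ lies in $R_{k_i}$. Choose a component $S_i$ of $R_{k_i}$ containing it. Then $Z_i:=\overline{\mu(S_i)}$ contains $X_i'$. Any $x\in U$ provides the points required in Lemma~\ref{lm:converse}, so $Z_1+\cdots+Z_r\subseteq Y$. The reverse inclusion holds because $Z_i\supseteq X_i$.
\end{proof}

\section{Symmetry Lie algebras of joins and secant varieties}\label{sec:sym}

The statements on symmetries follow because a connected group fixes every member of a finite set of subvarieties that it permutes.

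\begin{proof}[Proof of Theorem~\ref{thm:joins}]
By Theorem~\ref{thm:key} with $X_i'=X_i$, every decomposition of length $r$ is contained in one that belongs to the finite set $\mathcal S(Y)^r$. This proves the first two assertions.

The group $G_Y$ permutes the maximal decompositions of length $r$. The stabilizer of $(Z_1,\ldots,Z_r)$ in $\GL(V)$ is $\bigcap_iG_{Z_i}$, which is contained in $G_Y$. It is therefore a closed subgroup of finite index in $G_Y$, and the two groups have the same Lie algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Let $Z\supseteq X$ be a cone. We claim that
\begin{equation}\label{eq:cancel}
\sigma_r(Z)=Y\quad\Longleftrightarrow\quad Z+\sigma_{r-1}(X)=Y.
\end{equation}
The implication from left to right is clear. The converse is Theorem~\ref{thm:key} with all $X_i=X$ and all $X_i'=Z$. The set \eqref{eq:colon} is closed and stable under scaling, so its irreducible components are cones. Thus \eqref{eq:cancel} gives the description of the maximal roots containing $X$.

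By Theorem~\ref{thm:key}, some $Z\in\mathcal S(Y)$ contains $X$ and satisfies $Z+\sigma_{r-1}(X)=Y$. By \eqref{eq:cancel} it is a root. This argument applies to every root of $Y$ in place of $X$, so all maximal roots lie in $\mathcal S(Y)$. They are permuted by $G_Y$. Hence for each maximal root $Z$, the subgroup $G_Z$ has finite index in $G_Y$.
\end{proof}

\begin{re}
Equivalently, a connected algebraic group $H\subseteq\GL(V)$ preserves $\sigma_r(X)$ if and only if $\sigma_r(\overline{HX})=\sigma_r(X)$. So if applying the same element of $H$ to all summands keeps a point in $\sigma_r(X)$, then so does applying a different element of $H$ to each summand.
\end{re}

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
If $Y=\sigma_r(X)$ is $\GL$-binomial, then some torus $H\subseteq G_Y$ has a dense orbit in $Y$; see \cite[Section~4]{BDGMM}. Let $Z$ be a maximal root. It has the same linear span as $Y$, and it is $H$-stable by Theorem~\ref{thm:roots}. Choose coordinates on this span in which $H$ is diagonal. General points of $Z$ and of $Y$ have all coordinates nonzero, so their $H$-orbits have the same dimension. Hence $\dim Z\geq\dim Y$, and $Z=Y$. Since $r\geq2$, this gives $Y+Y=Y$, so $Y$ is linear.
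\end{proof}

We close this section with two examples. The first illustrates Theorem~\ref{thm:roots}. The second shows that invariance under scaling is essential.

\begin{ex}\label{ex:unbalanced}
Let $W\subseteq\CC^p$ be a cone of codimension $c$ that spans $\CC^p$, and let $c<r<\min\{p,q\}$. A general $r$-dimensional subspace of $\CC^p$ is spanned by points of $W$. So for $X=\{w\otimes u\mid w\in W,\ u\in\CC^q\}$, the variety $\sigma_r(X)$ consists of all $p\times q$ matrices of rank at most $r$. This is the well-known unbalanced situation \cite{CGG}, and it includes the matrix pencils of \cite[Proposition~4.1]{GHL}. The set \eqref{eq:colon} is the cone of matrices of rank at most one, which accounts for all the extra symmetries.
\end{ex}

\begin{ex}
For $c\in\CC$ let $C_c=\{(t,\,t^2+c,\,t^3+3ct)\mid t\in\CC\}$. For every $c$, the sums of two points of $C_c$ fill the cubic surface $2z=3xy-x^3$. This surface is not closed under addition, so each $C_c$ is maximal among the irreducible varieties with this property. Thus finiteness fails for sums of varieties that are not cones.
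\end{ex}

\section{A sharp criterion for maximality}\label{sec:bound}

By Theorem~\ref{thm:roots}, it remains to decide when $X$ is a maximal root. For a cone $Z$ of dimension $m$, put
\[
a_j(Z):=\dim\sigma_j(Z)-\dim\sigma_{j-1}(Z),\qquad\text{where }\sigma_0(Z)=0.
\]
By Terracini's Lemma, for general points $z,z_1,\ldots,z_{j-1}$ of $Z$,
\begin{equation}\label{eq:aj}
m-a_j(Z)=\dim\bigl(T_zZ\cap(T_{z_1}Z+\cdots+T_{z_{j-1}}Z)\bigr).
\end{equation}
In particular, $m=a_1\geq a_2\geq\cdots$.

A constant vector field tangent to a variety preserves it. So the vertex of a cone is the intersection of its tangent spaces at any dense set of smooth points. Note also that the vertex of $\sigma_j(Z)$ is contained in that of $\sigma_{j+1}(Z)$. The following lemma is due to \AA dlandsvik \cite[Proposition~2.1]{Adl}; we include the short proof.

\begin{lm}\label{lm:adl}
Let $Z$ be a cone of dimension $m$ such that $\sigma_r(Z)$ has vertex $0$. Then for $1\leq j\leq r+1$, either $a_j(Z)=m$ or $a_j(Z)>a_{j+1}(Z)$.
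\end{lm}

\begin{proof}
Suppose that $a_j=a_{j+1}<m$, and fix a general $z$. The intersection $K$ in \eqref{eq:aj} is nonzero, and it does not grow when a further general point $z_j$ is added. So it does not change when one $z_i$ is replaced by $z_j$. Replacing the points one at a time, we see that $K$ is independent of the general points $z_1,\ldots,z_{j-1}$. Hence $K$ lies in the vertex of $\sigma_{j-1}(Z)$, which is $0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}, parts (1) and (2)]
Put $Y=\sigma_r(X)$, and note that $a_{r+1}(X)=d-e$. Assume first that $L=0$, and let $Z\supsetneq X$ be a root of $Y$. Then
\[
\sigma_{r+1}(Z)=Y+Z=X+(\sigma_{r-1}(X)+Z)=X+Y=\sigma_{r+1}(X).
\]
So $a_{r+1}(Z)=d-e$ as well. Since $\dim Z\geq d+1$, Lemma~\ref{lm:adl} gives, by induction on $i$,
\[
a_{r+1-i}(Z)\geq\min\{d+1,\ d-e+i\}\qquad(1\leq i\leq r).
\]
Adding these inequalities, we obtain
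\[
rd-\delta_r(X)=\dim Y\geq r(d+1)-\binom{e+1}2.
\]
Thus $r+\delta_r(X)\leq\binom{e+1}2$ whenever $X$ is not maximal. Together with Theorem~\ref{thm:roots}, this proves (1).

Lemma~\ref{lm:adl} with $j=r+1$ also shows that $a_{r+1}(X)\geq1$, that is, $e\leq d-1$. So (2) holds when $L=0$.

For arbitrary $L$, the cone $X+L$ is a root of $Y$. If $Y=L$, then $X+L=Y$ and we are done. Otherwise the image closure $\bar X$ of $X$ in $V/L$ has dimension between $1$ and $d$, and $\sigma_r(\bar X)=Y/L$ has vertex $0$. By the case already proved, $\bar X$ is a maximal root of $Y/L$. So every root of $Y$ containing $X$ maps into $\bar X$, and therefore lies in $X+L$. Hence $X+L$ is maximal, and Theorem~\ref{thm:roots} applies.
\end{proof}

To prove sharpness, we first determine which cones contain smaller roots.

\begin{prop}\label{prop:small}
Let $Z$ be a cone of dimension $m\geq3$ such that $Y=\sigma_r(Z)$ is not linear. Then $Y$ has an $r$-th root $X\subsetneq Z$ if and only if $\delta_r(Z)\geq r$. In this case $X$ can be chosen to have dimension $m-1$ and to pass through a given general point of $Z$.
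\end{prop}

\begin{proof}
If $X$ exists, then $\dim Y\leq r(m-1)$, so $\delta_r(Z)\geq r$.

Conversely, assume that $\delta_r(Z)\geq r$. Choose general points $z_1,\ldots,z_r\in Z$ and put $T_i=T_{z_i}Z$. The kernel $D$ of the addition map $\bigoplus_iT_i\to V$ has dimension $\delta_r(Z)$. Let $\Lambda_i\subseteq D^*$ consist of the forms $t\mapsto\lambda(t_i)$, where $\lambda\in T_i^*$ vanishes at $z_i$.

Let $I\subseteq\{1,\ldots,r\}$ have $s$ elements. The general points $z_i$ with $i\in I$ are linearly independent modulo $\sum_{j\notin I}T_j$. Indeed, otherwise they would span $\langle Z\rangle$ modulo this subspace, and $Y$ would be linear. So the annihilator of $\sum_{i\in I}\Lambda_i$ consists of the $t\in D$ with $t_i=0$ for all $i\in I$. It follows that
\[
\dim\sum_{i\in I}\Lambda_i=\delta_r(Z)-\delta_{r-s}(Z)\geq\frac sr\,\delta_r(Z)\geq s.
\]
The first inequality holds because the differences $\delta_j-\delta_{j-1}=m-a_j$ are nondecreasing.

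By Rado's theorem \cite{Rado}, these inequalities for all $I$ allow us to choose linearly independent vectors, one from each $\Lambda_i$. Let $\lambda_i\in T_i^*$ be the corresponding forms. Every element of $\bigoplus_iT_i$ can then be moved into $\bigoplus_i\ker\lambda_i$ by adding an element of $D$. Hence
\begin{equation}\label{eq:hyperplanes}
\ker\lambda_1+\cdots+\ker\lambda_r=T_1+\cdots+T_r.
\end{equation}

Now consider the forms on $V$ of a fixed large degree that vanish at each $z_i$ and whose differential at $z_i$ vanishes on $\ker\lambda_i$. On $\PP Z$, this linear system has only the base points $[z_i]$ and separates all other points. Since $\dim\PP Z\geq2$, Bertini's theorem shows that a general member cuts out an irreducible cone $X\subset Z$ of dimension $m-1$. It is smooth at $z_i$ with tangent space $\ker\lambda_i$. By \eqref{eq:hyperplanes}, the addition map $X^r\to Y$ has rank $\dim Y$ at $(z_1,\ldots,z_r)$. Hence $\sigma_r(X)=Y$.
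\end{proof}

We apply this to quadratic Veronese embeddings of varieties of minimal degree, which are classical examples of highly defective varieties.

\begin{proof}[Proof of Theorem~\ref{thm:bound}, part (3)]
Put $\alpha=r+1-d\geq1$. Let $W\subseteq\CC^{r+1}$ be the cone parametrized by
\[
(u,\,ut,\ldots,ut^{\alpha},\,s_1,\ldots,s_{d-1}),
\]
and let $Z=\{w^2\mid w\in W\}\subseteq S^2\CC^{r+1}$. Both cones have dimension $d+1$. Counting monomials, the span $V$ of $Z$ has dimension
\[
n=(2\alpha+1)+(\alpha+1)(d-1)+\binom d2=r(d+1)+1-\binom d2.
\]

Put $Y=\sigma_r(Z)$. General points $w_1,\ldots,w_r\in W$ span a hyperplane $\ker\ell$. This hyperplane is general, because a general hyperplane section of the irreducible nondegenerate variety $\PP W$ spans its hyperplane. The linear form $\ell^2$ on $S^2\CC^{r+1}$ vanishes on each $T_{w_i^2}Z$, and hence on the tangent space of $Y$ at $\sum_iw_i^2$. The squares of general linear forms span the dual of $S^2\CC^{r+1}$, so $Y$ has vertex $0$.

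In particular, $Y$ is not linear and $\dim Y\leq n-1$. Therefore $\delta_r(Z)\geq\binom d2\geq r$.

Since $Z$ has a monomial parametrization, a torus $H\subseteq G_Z\subseteq G_Y$ has a dense orbit in $Z$. By Proposition~\ref{prop:small}, $Y$ has a root $X\subsetneq Z$ of dimension $d$ that meets this orbit. Then $H$ preserves $Y$ but not $X$, so $\g_Y\neq\g_X$.
\end{proof}

\begin{re}
For $r=\binom d2$, the inequalities $r+\delta_r(X)\leq\binom{e+1}2\leq\binom d2$ force $\delta_r(X)=0$ and $e=d-1$ in this example. So part (1) is also sharp for every $e\geq2$. The example shows moreover that it is not enough for $\sigma_r(X)$ itself to have the expected dimension and vertex $0$.
\end{re}

\begin{proof}[Proof of Corollary~\ref{cor:homog}]
The vertex of $\sigma_j(X)$ is $G_X$-stable, so it is $0$ whenever $\sigma_j(X)\neq V$. Suppose that $\sigma_r(X)\neq V$ and $\g_{\sigma_r(X)}\neq\g_X$. By Theorem~\ref{thm:bound}, $r\leq\binom d2$ and $e\geq1$, so $a_{r+1}(X)\leq d-1$. By Lemma~\ref{lm:adl}, the numbers $a_{r+1}(X),a_{r+2}(X),\ldots$ decrease strictly until they reach $0$. Since $X$ spans $V$,
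\[
n=\dim\sigma_r(X)+\sum_{j>r}a_j(X)\leq rd+\binom d2\leq(d+1)\binom d2<\frac{d^3}2,
\]
a contradiction.

If $X$ is a highest weight cone, then $\PP X$ is the unique closed orbit of $G_X^0=G^0_{\sigma_r(X)}$ in $\PP V$. The group $G_{\sigma_r(X)}$ normalizes its identity component, so it preserves $X$.
\end{proof}

\begin{ex}
Let $X$ be the Segre--Veronese cone of $\PP^{m_1}\times\cdots\times\PP^{m_k}$, with $k\geq2$, all $m_i\geq 1$, and all degrees at least $3$. Then $d=1+\sum_im_i\geq k+1$. We have $\binom{m+3}3\geq4\bigl(\frac{m+2}3\bigr)^3$ for $m\geq1$, and
\[
\prod_{i=1}^k\frac{m_i+2}3\geq1+\frac{d-1-k}3\geq\frac d{k+1}.
\]
Hence $n\geq4^kd^3/(k+1)^3>d^3/2$. By Corollary~\ref{cor:homog}, every proper secant variety of $X$ has symmetry group $G_X$.
\end{ex}

\section{Discrete symmetries}\label{sec:discrete}

A symmetry of $\sigma_r(X)$ outside the identity component may permute the maximal roots. We first give a condition that excludes this, and then an example where it happens. We use the notation of Section~\ref{sec:gauss} for $Y=\sigma_r(X)$, with $r\geq2$ and $d=\dim X\geq2$.

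The map $\beta$ is invariant under rescaling each summand, so $\rho\leq r(d-1)$. Equality means that $X$ is not \emph{$r$-tangentially weakly defective}, which is the standard sufficient condition for generic identifiability \cite{CO}.

\begin{prop}\label{prop:unique}
If $\rho=r(d-1)$, then $X$ is the only $r$-th root of $\sigma_r(X)$. In particular, $G_{\sigma_r(X)}=G_X$.
\end{prop}

\begin{proof}
Let $x\in U$ be general and put $b=\beta(x)$. Since $\rho>0$, the cone $Y$ is not linear, so the $x_i$ are linearly independent. From $\rho+\dim\Pi_b=\dim Y\leq rd$ we get $\Pi_b=\langle x_1,\ldots,x_r\rangle$ and $\dim Y=rd$.

The map $(\PP X)^r\dashrightarrow B$ induced by $\beta$ is generically finite, hence a local analytic isomorphism at $x$. Choose local lifts of points of $\PP X$ to $X$. Over a neighborhood of $b$, the map $\mu$ then becomes
\[
([x_1'],\ldots,[x_r'],\lambda)\longmapsto\textstyle\sum_i\lambda_ix_i'.
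\]
If $v=\sum_i\lambda_ix_i$ has $s$ nonzero coefficients, this map has rank $sd+(r-s)$ at $(b,v)$. Its source has dimension $rd$, so $\kappa(b,v)\geq s(d-1)$. Thus for general $b$, every $v\in\Pi_b$ with $\kappa(b,v)\leq d-1$ lies in $X$.

Let $X'$ be any root. For the decomposition $(X',\ldots,X')$, the integers in Lemma~\ref{lm:additive} are all equal by symmetry, so they equal $d-1$. Hence a general point of $X'$ lies in $X$. Since $\dim X'\geq\dim Y/r=d$, we conclude that $X'=X$.
\end{proof}

For varieties not covered by lines, this extends \cite[Theorem~8.1]{BDGMM} from Lie algebras to full groups. A related implication, from nondefectivity to identifiability, is due to Massarenti and Mella \cite{MM}.

\begin{cor}
Assume that $\dim\sigma_{r+1}(X)=(r+1)d$ and that no line in $\PP X$ passes through a general point. Then $X$ is the only $r$-th root of $\sigma_r(X)$, and $G_{\sigma_r(X)}=G_X$.
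\end{cor}

\begin{proof}
Let $x\in U$ be general. Put $b=\beta(x)$, $T_i=T_{x_i}X$ and $T=\bigoplus_iT_i$. Addition $X^r\to Y$ is a local analytic isomorphism at $x$, so $\beta^{-1}(b)$ is smooth at $x$. By Lemma~\ref{lm:additive} and \eqref{eq:one}, its germ is $\Gamma_1\times\cdots\times\Gamma_r$, where $\Gamma_i$ is the germ of $X\cap\Pi_b$ at $x_i$. Hence each $\Gamma_i$ is smooth, and $\Pi_b=\bigoplus_iT_{x_i}\Gamma_i$.

Let $\mathrm{II}\colon S^2T_1\to V/T_1$ be the second fundamental form of $X$ at $x_1$, and let $u\in T_{x_1}\Gamma_1$. The space $T$ is tangent to $X$ along $\Gamma_1$, so $\mathrm{II}(u,T_1)\subseteq T/T_1$.

Fix $j\neq1$ and replace $x_j$ by a nearby general point $x_j'$. This gives a space $T'$ and a germ $\Gamma_1'$. We can choose $u'\in T_{x_1}\Gamma_1'$ tending to $u$ as $x_j'\to x_j$. Since $\mathrm{II}$ is symmetric, $\mathrm{II}(u,u')\in(T\cap T')/T_1$. The hypothesis on $\sigma_{r+1}(X)$ gives $T\cap T'=\bigoplus_{i\neq j}T_i$. Passing to the limit and intersecting over all $j\neq 1$, we obtain $\mathrm{II}(u,u)=0$.

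So every curve in $\Gamma_1$ through $x_1$ has second derivative in $T_1\cap\Pi_b=T_{x_1}\Gamma_1$. The same holds at nearby points of $\Gamma_1$. Therefore $\Gamma_1$ is the germ of a linear subspace contained in $X$, and by assumption $\dim\Gamma_1=1$. The same holds for each $\Gamma_i$, so $\rho=r(d-1)$ and Proposition~\ref{prop:unique} applies.
\end{proof}

\begin{ex}[Two maximal roots]\label{ex:two}
Use coordinates $a_i,b_i$, with $i\in\ZZ/5$, on $\CC^{10}$. Let $Q$ be the zero set of the five quadrics $a_i^2-b_ib_{i+1}$. Let $W_\pm$ be the cones parametrized by
\[
b_i=t_i^2,\qquad a_i=t_it_{i+1}\ \ (i\neq0),\qquad a_0=\pm t_0t_1.
\]
Where all coordinates are nonzero, $Q$ is the disjoint union of $W_+$ and $W_-$, which are distinguished by $\prod_ia_i=\pm\prod_ib_i$. So they are distinct irreducible components of $Q$.

Comparing monomials in $t$ shows that the five quadrics span all quadrics vanishing on $W_+$, and likewise for $W_-$. Hence the matrices $ww^T$ with $w\in W_\pm$ span the same $50$-dimensional space $P$ for both signs. It contains invertible matrices, since $W_\pm$ spans $\CC^{10}$.

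Let $V$ be the space of symmetric $52\times52$ matrices $y$ whose upper left $10\times10$ block $y_0$ lies in $P$, and put
\[
X_\pm=\{zz^T\mid z\in W_\pm\times\CC^{42}\}\subseteq V.
\]
We claim that for $s\geq50$, the variety $\sigma_s(X_\pm)$ is the closure of the set of $y\in V$ of rank at most $s$ with $y_0$ invertible. A general point of $\sigma_s(X_\pm)$ lies in this set. Conversely, write such a $y$ as $AA^T$, where $A$ has $s$ columns, and let $A_0$ consist of the first ten rows of $A$. As $\dim P=50$, we also have $y_0=CC^T$, where $C$ has $s$ columns, all in $W_\pm$. By Witt's theorem, $A_0O=C$ for some orthogonal matrix $O$. Then $y=(AO)(AO)^T\in\sigma_s(X_\pm)$, which proves the claim.

In particular, $X_+$ and $X_-$ have the same $51$st secant variety $Y$, and $Y$ consists of singular matrices.

Both are maximal roots. To see this, suppose that $v+\sigma_{50}(X_\pm)\subseteq Y$ and that $v$ has rank at least $2$. View matrices as quadratic forms. Then $v$ is nondegenerate on a general $2$-dimensional subspace $K$. Since $K$ meets the span of the first ten coordinate vectors trivially, any invertible $y_0\in P$ extends to a form $y\in V$ with kernel exactly $K$. By the claim, $y\in\sigma_{50}(X_\pm)$. But the coefficient of $t^{50}$ in $\det(v+ty)$ is nonzero, a contradiction.

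So the set \eqref{eq:colon} lies in $\{zz^T\mid z\in Q\times\CC^{42}\}$, of which $X_\pm$ are irreducible components. This proves maximality. The reflection $a_0\mapsto-a_0$ induces a symmetry of $Y$ that exchanges $X_+$ and $X_-$. Thus $\g_Y=\g_{X_+}$, but $G_Y\neq G_{X_+}$.
\end{ex}

In this example $r=51$ and $d=47$, so $r$ is far below $\binom d2$. We do not know whether a secant variety with vertex $0$ has a unique root as soon as $r$ is large in terms of $d$.

\end{document}
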